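\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb T}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}

\title[Uniqueness of critical points in multimodal models]{Uniqueness of critical points up to the phase transition in Doi--Onsager, noisy transformer, and other multimodal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mun and Rosenzweig showed that, under a decay condition on the Fourier coefficients of the interaction, the mean-field free energy on the circle has a continuous phase transition at the linear stability threshold. They proved that the uniform distribution is the only critical point up to half the critical coupling $K_c$, and conjectured that this persists up to $K_c$. We prove the conjecture, endpoint included. We also prove a uniqueness theorem on every sphere $\Sd$, which settles their corresponding conjecture for the noisy transformer in all dimensions. An example shows that continuity of the transition alone does not imply uniqueness. On the circle, we deduce that every solution of the McKean--Vlasov equation converges to the uniform distribution when $K\le K_c$, and we find the exact rate at $K_c$. The proofs rest on the monotonicity of an entropy deficit along the Poisson semigroup.
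\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the uniform probability measure on $\Sd$, $d\ge2$, and let $W$ be a rotation-invariant interaction potential. This paper concerns the critical points of the \emph{free energy}
\begin{equation}
\F_K(q):=H(q)-K\iint W(x,y)q(x)q(y)\,d\sigma(x)d\sigma(y),\qquad H(q):=\int q\log q\,d\sigma,
\end{equation}
where $q$ is a probability density and $K\ge0$. We write $\Pi_\ell$ for the projection onto spherical harmonics of degree $\ell$, $\wh W(\ell)$ for the eigenvalue of $W$ on that space, and $\|\cdot\|$ for the norm of $L^2(\sigma)$. The circle is identified with $\T=\mathbb R/\mathbb Z$. There $\wh W(k)$ is the usual Fourier coefficient and $\|\Pi_kq\|^2=2|\wh q(k)|^2$.

The uniform density $q_u=1$ is a global minimizer up to a \emph{critical coupling} $K_c$, and is linearly stable up to $K_\#=(2\sup_{\ell\ge1}\wh W(\ell))^{-1}\ge K_c$. The transition is \emph{continuous} if $q_u$ is the only minimizer at $K_c$ and minimizers converge to it as $K\downarrow K_c$; see \cite{CP,CGPS}. Knowing the minimizers does not determine the dynamics, because every solution of the Kirkwood--Monroe equation
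\begin{equation}\label{KM}
\log q=2K\,W*q+\mathrm{const}
\end{equation}
is a stationary state of the gradient flow. Non-minimizing solutions also obstruct logarithmic Sobolev inequalities that are uniform in the number of particles \cite{DGPS}.

\subsection{Multimodal interactions}

Mun and Rosenzweig \cite[Theorem 1.1]{MRa} consider even, $\frac1{n+1}$-periodic potentials on $\T$ whose free energy is bounded below for every $K$, and such that
\begin{equation}\label{decay}
2\wh W(n+1)=1,\qquad 2\wh W(k)\le\frac{n+1}{k}\quad\text{for all }k\ge1 .
\end{equation}
They prove that the transition is continuous at $K_c=K_\#=1$, and that $q_u$ is the only critical point for $K\le\frac12$. They conjecture that the latter holds for all $K\le1$. After normalization, \eqref{decay} is verified in \cite[Section 3]{MRa} for three models:
\begin{itemize}
\item the \emph{Doi--Onsager} potential $-|\sin 2\pi\theta|$;
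\item the \emph{noisy transformer} potential $(e^{\beta\cos2\pi\theta}-1)/\beta$, for $\beta\le\beta_*\approx2.447$;
\item the \emph{Hegselmann--Krause} potential $(R-2\pi|\theta|)_+^2$, for $2.139\approx R_*\le R\le\pi$.
\end{itemize}
For earlier uniqueness and bifurcation results see \cite{NY,SS,BBR}, and see \cite{MRc} for potentials with two modes.

The sequel \cite{MRb} treats the transformer potential $e^{\beta x\cdot y}/\beta$ on $\Sd$. Let $\beta_*^{(d)}$ solve $I_{d/2+1}(\beta)/I_{d/2}(\beta)=1/d$, where $I_\nu$ is the modified Bessel function. The transition is continuous with $K_c=K_\#$ if $\beta\le\beta_*^{(d)}$, and $K_c<K_\#$ otherwise. Uniqueness of critical points is again obtained for $K\le K_c/2$. It is tentatively conjectured in \cite[Remark 2.4]{MRb} that uniqueness extends to $K_c$ whenever the transition is continuous.

\subsection{Main results}

To allow singular potentials, we fix the following meaning. A \emph{critical point} is a density $q$ with $H(q)<\infty$ and $\log q\in L^1$ that solves \eqref{KM} and satisfies
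\begin{equation}\label{Parseval}
\int(q-1)\log q\,d\sigma=2K\sum_{\ell\ge1}\wh W(\ell)\|\Pi_\ell q\|^2,
\end{equation}
the series being absolutely convergent. Identity \eqref{Parseval} is \eqref{KM} integrated against $q-1$, with the energy evaluated by Parseval's formula, and it is used in \cite{MRa} as well. If $W$ is integrable and bounded above, then \emph{every} solution of \eqref{KM} is a critical point in this sense. Indeed, it is bounded and has an integrable logarithm, so \eqref{Parseval} follows by Abel summation.

Our first theorem proves the conjecture of \cite{MRa}.

\begin{thm}\label{thm:circle}
Let $n\ge0$, let $W$ be even and $\frac1{n+1}$-periodic on $\T$, and suppose that
\[
2K\wh W(k)\le\frac{n+1}{k}\qquad\text{for all }k\ge1.
\]
If the inequality is strict for at least one multiple $k$ of $n+1$, then $q_u$ is the only critical point of $\F_K$. Otherwise, the critical points are the translates of
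\[
q_{c,n}(\theta)=\frac{1-c^2}{1+c^2-2c\cos(2\pi(n+1)\theta)},\qquad 0\le c<1 .
\]
In particular, under the hypotheses of \cite[Theorem 1.1]{MRa}, $q_u$ is the only critical point for every $K\le K_c=1$.
\end{thm}

The exceptional case is the attractive log gas, which is excluded in \cite{MRa} because its free energy is unbounded below for larger $K$. The range $K\le1$ is optimal, since there is a nonuniform minimizer for $K>1$.

\begin{remark}
The decay condition cannot be relaxed in any single mode. Take $n=0$ and $K=1$. Since $H(q_{c,0})=\sum_{k\ge1}c^{2k}/k$, we have
\begin{equation}\label{Poissontest}
\F_1(q_{c,0})-\F_1(q_u)=\sum_{k\ge1}\Big(\frac1k-2\wh W(k)\Big)c^{2k}.
\end{equation}
If $2\wh W(k)=1/k$ for $k<m$ and $2\wh W(m)>1/m$, this is negative for small $c$.
\end{remark}

For $d\ge3$, define
\begin{equation}\label{mu}
\mu_1=1,\qquad\mu_2=\frac1d,\qquad\mu_{\ell+1}=\frac{9(d+2)}{8d(d+2\ell)}\,\mu_\ell\quad(\ell\ge2).
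\end{equation}

\begin{thm}\label{thm:sphere}
Let $d\ge3$. If $2K\wh W(\ell)\le\mu_\ell$ for all $\ell\ge1$, then $q_u$ is the only critical point of $\F_K$ on $\Sd$.
\end{thm}

The value $\mu_1=1$ is the linear stability threshold, and the quartic obstruction of \cite{MRb} shows that $\mu_2$ cannot then be increased. We do not claim that the later $\mu_\ell$ are optimal. We have not been able to replace them by the larger weights $\Gamma(\ell)\Gamma(d)/\Gamma(\ell+d-1)$ of Beckner's inequality \cite{Be}, which give uniqueness of \emph{minimizers} in \cite{MRb}.

Some condition beyond continuity of the transition is needed. Read as a statement about arbitrary kernels, the conjecture in \cite[Remark 2.4]{MRb} is false.

\begin{prop}\label{prop:example}
There is an even trigonometric polynomial $W$ on $\T$, with nonnegative Fourier coefficients, whose transition is continuous at $K_c=K_\#=1$, but for which $\F_K$ has a nonuniform local minimizer for every $K\le1$ close to $1$.
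\end{prop}

\subsection{Comments on the proof}

The argument of \cite{MRa} tests \eqref{KM} against $q-1$ and discards one of two relative entropies, which costs a factor of $2$. We test against $q-P_rq$ and let $r\uparrow1$, where $P_r=\sum_\ell r^\ell\Pi_\ell$ is the Poisson semigroup. Set $\mu_\ell=1/\ell$ when $d=2$, and define in every dimension
\[
\D(q):=H(q)-\frac12\sum_{\ell\ge1}\mu_\ell\|\Pi_\ell q\|^2 .
\]
On the circle, \cite{MRa} uses the dual Lebedev--Milin inequality $\D\ge0$. We show that $\D(P_rq)$ is nondecreasing in $r$. The difference between $\F_K$ and $\D$ is a nonnegative diagonal quadratic form, so it is nondecreasing too. At a critical point neither can increase to first order at $r=1$, and this forces rigidity.

On the circle, factoring $q=|f|^2$ with $f$ holomorphic reduces the monotonicity to a sharp Hardy space inequality that appears in the work of G\'erard and Grellier on the cubic Szeg\H o equation \cite{GG}. Its short proof is of the same kind as the Lebedev--Milin arguments in \cite{Mi}. For $d\ge3$ this factorization is unavailable. We instead differentiate a second time, in the spirit of Bakry and \'Emery \cite{BE}, and prove a lower bound on the Fisher information of the harmonic extension of $q$.

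\subsection{Applications to specific models}

\begin{thm}\label{thm:models}
The uniform density is the only critical point of $\F_K$ if and only if $K\le K_c$ in each of the following cases:
\begin{enumerate}
\item the Doi--Onsager model on the circle, where $K_c=3\pi/4$;
\item the Hegselmann--Krause model with $R_*\le R\le\pi$;
\item the noisy transformer on $\Sd$, for every $d\ge2$ and $0<\beta\le\beta_*^{(d)}$.
\end{enumerate}
\end{thm}

By \cite{MRa,MRb}, these are exactly the parameters for which the transition is continuous.

\subsection{Implications for the gradient flow}

On $\T$, consider the McKean--Vlasov equation
\begin{equation}\label{MV}
\partial_tq=\tfrac12\partial_\theta^2q-K\partial_\theta\big(q\,\partial_\theta(W*q)\big).
\end{equation}
Let $W$ be even, Lipschitz and $\frac1{n+1}$-periodic, and assume \eqref{decay}. The numbers $b_k:=2k\wh W((n+1)k)$ are square summable, with $b_1=1$ and $b_k\le1$. Let $m\ge2$ be the first index with $b_m<1$.

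\begin{thm}\label{thm:flow}
For $K\le1$ and any initial probability measure, the solution $q_t$ of \eqref{MV} converges uniformly to $q_u$. If $K<1$, then $\|q_t-q_u\|$ decays exponentially. If $K=1$, then either it decays exponentially, or
\begin{equation}\label{rate}
\|q_t-q_u\|\sim\sqrt2\left(4\pi^2(n+1)^2\,\frac{(m-1)^2(1-b_m)}{m-b_m}\,t\right)^{-\frac1{2m-2}}\qquad(t\to\infty).
\end{equation}
Both alternatives occur.
\end{thm}

The rates are $t^{-1/2}$ for $m=2$ and $t^{-1/4}$ for $m=3$, the latter being the case $\beta=\beta_*$ or $R=R_*$. These were predicted in \cite[Section 1.5]{MRa} for data near $q_u$; the exponential alternative must be added to that prediction. For the Doi--Onsager model, the right side of \eqref{rate} is $(3\pi^2t)^{-1/2}$. For a single mode, critical relaxation at rate $t^{-1/2}$ was obtained by Frouvelle and Liu \cite{FL}.

\section{Uniqueness of critical points on the circle}

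\subsection{Testing along the Poisson semigroup}\label{ssec:test}

In this subsection $d\ge2$ is arbitrary. Let $p>0$ satisfy $p\log p,\ \log p\in L^1$. For $0\le r<1$ put
\begin{equation}\label{Er}
\cE_r(p):=\int(p-P_rp)\log p\,d\sigma=\frac12\iint P_r(x,y)\big(p(x)-p(y)\big)\log\frac{p(x)}{p(y)}\,d\sigma(x)d\sigma(y),
\end{equation}
where $P_r(x,y)$ is the Poisson kernel, which is positive, bounded and symmetric. If $p$ is a probability density, nonnegativity of the entropy of $P_rp$ relative to $p$ gives
\begin{equation}\label{Gibbs}
H(p)-H(P_rp)\le\cE_r(p).
\end{equation}
Also, $H(P_rp)\to H(p)$ as $r\uparrow1$, by Jensen's inequality and lower semicontinuity.

Let $q$ be a critical point and set $a_\ell:=2K\wh W(\ell)$. The harmonic expansion of $P_rq$ converges uniformly, so \eqref{KM} and \eqref{Parseval} give
\begin{equation}\label{Ecrit}
\cE_r(q)=\sum_{\ell\ge1}(1-r^\ell)a_\ell\|\Pi_\ell q\|^2 .
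\end{equation}
Whenever $\D(q)$ is finite, \eqref{Gibbs} and \eqref{Ecrit} yield
\begin{equation}\label{key}
\big[\D(q)-\D(P_rq)\big]+\sum_{\ell\ge1}(1-r^\ell)(\mu_\ell-a_\ell)\|\Pi_\ell q\|^2\le\frac12\sum_{\ell\ge1}(1-r^\ell)^2\mu_\ell\|\Pi_\ell q\|^2 .
\end{equation}

\subsection{Entropy production inequality}

Let $\Lambda$ be the Fourier multiplier $|k|$ on $\T$.

\begin{prop}\label{prop:prod}
Every smooth positive probability density $p$ on $\T$ satisfies
\begin{equation}\label{prod}
\int_\T\log p\;\Lambda p\,d\theta\ge\|p-1\|^2 .
\end{equation}
Consequently, for every density $p$ of finite entropy and every $0\le r<1$,
\begin{equation}\label{mono}
H(p)-H(P_rp)\ge\frac12\sum_{k\ge1}\frac{1-r^{2k}}{k}\|\Pi_kp\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $u=\log p$ and $z=e^{2\pi i\theta}$, and set
\[
g(z)=\tfrac12\wh u(0)+\sum_{k\ge1}\wh u(k)z^k,\qquad f=e^g=\sum_{j\ge0}f_jz^j .
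\]
Then $p=|f|^2$, $\sum_j|f_j|^2=1$ and $\Lambda u=2\operatorname{Re}(zg')$. Since $f'=g'f$,
\[
\int p\,\Lambda u=2\operatorname{Re}\int\bar f\,zf'=2\sum_jj|f_j|^2 .
\]
By Parseval's identity for $f^2$ and the Cauchy--Schwarz inequality,
\[
\int p^2=\sum_{k\ge0}\Big|\sum_{i+j=k}f_if_j\Big|^2\le\sum_{i,j\ge0}(i+j+1)|f_i|^2|f_j|^2=1+2\sum_jj|f_j|^2 .
\]
This is the inequality from \cite{GG}, and it proves \eqref{prod}.

For a general density $p$ and $0<s<1$, the function $P_sp$ is smooth and positive, and $s\partial_sP_sp=\Lambda P_sp$. Hence
\[
s\frac{d}{ds}H(P_sp)\ge\sum_{k\ge1}s^{2k}\|\Pi_kp\|^2 .
\]
Dividing by $s$ and integrating over $(r,1)$ gives \eqref{mono}.
\end{proof}

The case $r=0$ of \eqref{mono} is the dual Lebedev--Milin inequality. In particular, $\D(p)$ is finite when $H(p)$ is.

\subsection{Proof of Theorem \ref{thm:circle}}

Let $q$ be a critical point. By \eqref{KM}, $q(\theta)=\tilde q((n+1)\theta)$, where $\tilde q$ is a critical point for the potential with coefficients $\wh W((n+1)k)$. We may therefore assume that $n=0$ and $a_k\le1/k$.

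\medskip\noindent\emph{Step 1: $q\in L^2$.} This is immediate if $W$ is bounded above. In general, define the seminorm $N_r$ by
\[
N_r(p)^2=\sum_{k\ge1}\frac{1-r^k}{k}\|\Pi_kp\|^2 .
\]
By \eqref{Gibbs}, \eqref{mono} and homogeneity, $N_r(p)^2\le2(\int p)\,\cE_r(p)$ for all $p$ as in \eqref{Er}. By \eqref{Ecrit} and \eqref{mono},
\[
\cE_r(q)\le N_r(q)^2\le2H(q)<\infty.
\]

Let $\phi(s)=s^2/(s+M)$ and $p=\phi(q)$, with $M$ so large that $\int p\le\frac1{16}$. Since $0\le\phi'\le1$ and $0\le(\log\phi)'\le2/s$, formula \eqref{Er} gives $\cE_r(p)\le2\cE_r(q)$. Thus $N_r(p)\le\frac12N_r(q)$. As $0\le q-p\le M$, it follows that
\[
N_r(q)\le2N_r(q-p)\le2M\sqrt{1-r}.
\]
Dividing by $\sqrt{1-r}$ and letting $r\uparrow1$, we obtain $\|q-1\|\le2M$.

\medskip\noindent\emph{Step 2: reduction to the log gas.} The bracket in \eqref{key} is nonnegative by \eqref{mono}, and so is each term of the sum on the left. The right side is at most
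\[
\frac{1-r}2\sum_{k\ge1}(1-r^k)\|\Pi_kq\|^2,
\]
which is $o(1-r)$ by Step 1. Dividing by $1-r$ and letting $r\uparrow1$ gives
\begin{equation}\label{vanish}
(1-ka_k)\,\wh q(k)=0\qquad\text{for all }k\ge1 .
\end{equation}
Hence $u=\log q$ satisfies $k\wh u(k)=\wh q(k)$ for all $k\ge1$.

\medskip\noindent\emph{Step 3: conclusion.} We now have $u\in H^1$, so $q'=u'q$. Taking Fourier coefficients,
\[
k\wh q(k)=\sum_{j\ne0}\sgn(j)\,\wh q(j)\wh q(k-j).
\]
For $k\ge1$, the terms with $j<0$ cancel those with $j>k$. This is the cancellation observed for the log gas by C\'epa and L\'epingle \cite{CL}. It leaves
\[
(k-1)\wh q(k)=\sum_{j=1}^{k-1}\wh q(j)\wh q(k-j),
\]
so $\wh q(k)=\wh q(1)^k$ by induction. Thus $q$ is a translate of $q_{c,0}$ with $c=|\wh q(1)|<1$. If $ka_k<1$ for some $k$, then \eqref{vanish} forces $c=0$. If $ka_k=1$ for all $k$, then every translate of $q_{c,0}$ is critical, because $\log q_{c,0}$ has Fourier coefficients $c^k/k$ for $k\ge1$. \qed

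\section{Uniqueness of critical points on spheres}

Throughout this section $d\ge3$, and $\nabla$ is the gradient in $\mathbb R^d$. The substitute for Proposition \ref{prop:prod} is the following estimate.

\begin{prop}\label{prop:Fisher}
Let $Q$ be harmonic near the closed unit ball, and suppose that $p=Q|_{\Sd}$ is a nonconstant positive probability density. Then
\[
J(p):=\int\frac{|\nabla Q|^2}{p}\,d\sigma>T(p):=\sum_{\ell\ge1}\ell(2\ell+d-2)\mu_\ell\|\Pi_\ell p\|^2 .
\]
\end{prop}

\subsection{Traceless tensors}

Tensors carry the Euclidean norm $|\cdot|$. For a symmetric tensor $S$ of order $\ell$, we write $Sx^j$ for its contraction with $j$ copies of $x$. The map $S\mapsto Sx^\ell$ identifies traceless symmetric tensors with harmonic polynomials, and for these
\[
\|Sx^\ell\|^2=\gamma_\ell|S|^2,\qquad\gamma_\ell=\frac{\ell!}{d(d+2)\cdots(d+2\ell-2)} .
\]
Taking the harmonic part of a homogeneous polynomial corresponds to projecting its tensor orthogonally onto the traceless symmetric ones. If $h$ is homogeneous of degree $\ell\ge2$ and $\Delta h$ is harmonic, the harmonic part of $h$ is
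\begin{equation}\label{harm}
h-\frac{|x|^2\Delta h}{2(d+2\ell-4)} .
\end{equation}
We need the following classical bound, which underlies the results of \cite{CZ}.

\begin{lemma}\label{lem:Kato}
If $S$ is traceless and symmetric of order $\ell\ge1$ and $|e|=1$, then
\[
|Se|^2\le\kappa_\ell|S|^2,\qquad\kappa_\ell:=\frac{d+\ell-3}{d+2\ell-4}.
\]
In particular, $\kappa_2=\frac{d-1}d$ and $\kappa_\ell\le\frac d{d+2}$ for $\ell\ge3$.
\end{lemma}

\begin{proof}
The case $\ell=1$ is trivial. Let $U$ be traceless and symmetric of order $\ell-1\ge1$, and let $U'$ be the tensor of the harmonic part of $(e\cdot x)Ux^{\ell-1}$. Then $\langle Se,U\rangle=\langle S,U'\rangle$. By \eqref{harm} and induction,
\[
|U'|^2=\frac1\ell|U|^2+\frac{\ell-1}\ell\cdot\frac{d+2\ell-6}{d+2\ell-4}\,|Ue|^2\le\kappa_\ell|U|^2 .
\]
Take $U=Se$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Fisher}}

Write $\E$ for integration against $p\,d\sigma$. Let $M_\ell$ be the traceless part of $\E x^{\otimes\ell}$. Then $\Pi_\ell p=M_\ell x^\ell/\gamma_\ell$, $|M_\ell|\le1$, and $\E[x\otimes x]=I/d+M_2$. Put
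\[
c=1+\frac2d,\qquad\zeta=\frac98,\qquad c_1=1,\qquad c_\ell=\frac{c\,(\zeta c)^{\ell-2}}{(\ell-1)!}\quad(\ell\ge2).
\]
Definition \eqref{mu} says that $\ell\mu_\ell=d\gamma_\ell c_\ell$. We use the notation
\[
s_\ell^2=c_\ell|M_\ell|^2,\qquad s=s_2,\qquad t^2=\sum_{\ell\ge3}s_\ell^2,\qquad\Sigma=s_1^2+s^2+t^2,
\]
\[
\omega=c\kappa_2=1+\frac1d-\frac2{d^2}\le\zeta,\qquad v=\sqrt\omega\,s .
\]

\medskip\noindent\emph{Step 1: a test vector field.} Let $V_\ell=c_\ell M_\ell x^{\ell-1}$ and $V=\sum_{\ell\ge1}V_\ell$. Then $d\,V$ is the gradient of the harmonic extension of $\sum_{\ell\ge1}\mu_\ell\Pi_\ell p$. Consequently,
\[
\int\nabla Q\cdot(d\,V)\,d\sigma=T(p)=d^2\sum_{\ell\ge1}w_\ell s_\ell^2,\qquad w_\ell:=1+\frac{2(\ell-1)}d .
\]
Moreover, $\int\nabla Q\cdot x\,d\sigma=0$ and $\E[x\cdot V]=\Sigma$. With $X=d\,(V-\Sigma x)$, we obtain
\[
J(p)\ge2\int\nabla Q\cdot X\,d\sigma-\E|X|^2=2T(p)-d^2\big(\E|V|^2-\Sigma^2\big).
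\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\E|V|^2<\sum_{\ell\ge1}w_\ell s_\ell^2+\Sigma^2 .
\end{equation}

\medskip\noindent\emph{Step 2: degrees one and two.} The eigenvalues $\xi_i$ of $cM_2$ satisfy $\sum\xi_i=0$ and $\sum\xi_i^2=cs^2=\frac{d}{d-1}v^2$. By Lemma \ref{lem:Kato}, $\xi_i\le v$. Expanding $\sum(\xi_i-v)(\xi_i+\frac v{d-1})^2\le0$ gives Okumura's inequality \cite{Ok}, namely $\sum\xi_i^3\le\frac{d-2}{d-1}\,cvs^2$. Since $\E|V_2|^2=\frac cds^2+c^2\tr M_2^3$, we get
\begin{equation}\label{low}
\E|V_1+V_2|^2\le s_1^2+2vs_1^2+\frac cds^2+\frac{d-2}{d-1}vs^2 .
\end{equation}
Also, $|M_2|\le\sup_{|x|=1}|x\otimes x-I/d|=\sqrt{\kappa_2}$, which means that $s^2\le v$.

\medskip\noindent\emph{Step 3: higher degrees.} For $\ell\ge3$, let $G_\ell$ be the symmetric matrix with quadratic form $e\mapsto|M_\ell e|^2$. Its trace is $|M_\ell|^2$, and $0\le G_\ell\le c^{-1}|M_\ell|^2I$ by Lemma \ref{lem:Kato}. Its traceless part thus has squared norm at most $(\frac1c-\frac1d)|M_\ell|^4\le\frac{\kappa_2}c|M_\ell|^4$. Hence
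\begin{equation}\label{G}
c\tr(M_2G_\ell)\le\eta v|M_\ell|^2,\qquad\eta:=c^{-1/2}.
\end{equation}
Repeated use of Lemma \ref{lem:Kato} gives $|M_\ell x^{\ell-1}|^2\le\kappa_2c^{3-\ell}|M_\ell x|^2$ on the sphere. Since $\E|M_\ell x|^2=\frac1d|M_\ell|^2+\tr(M_2G_\ell)$, it follows that
\[
\E|V_\ell|^2\le\frac{\omega\zeta^{\ell-2}}{(\ell-1)!}\Big(\frac cd+\eta v\Big)s_\ell^2 .
\]
Now $\sum_{\ell\ge3}\omega\zeta^{\ell-2}/(\ell-1)!\le e^\zeta-1-\zeta<1$. By the Minkowski and Cauchy--Schwarz inequalities, $Z:=\sum_{\ell\ge3}V_\ell$ satisfies
\begin{equation}\label{high}
\E|Z|^2\le\Big(\frac cd+\eta v\Big)t^2 .
\end{equation}

\medskip\noindent\emph{Step 4: cross terms.} For $\ell\ge3$, Lemma \ref{lem:Kato} gives
\begin{equation}\label{cross1}
\E[V_1\cdot V_\ell]=c_\ell\langle M_\ell M_1,M_{\ell-1}\rangle\le\sqrt{\frac{\zeta}{\ell-1}}\;s_1s_{\ell-1}s_\ell .
\end{equation}
The Laplacian of $(M_2x)\cdot(M_\ell x^{\ell-1})$ is the harmonic polynomial $2(\ell-1)\langle M_\ell,M_2\otimes x^{\otimes(\ell-2)}\rangle$. So \eqref{harm} yields
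\begin{equation}\label{cross2}
\E[V_2\cdot V_\ell]=cc_\ell\tr(M_2G_\ell)+cc_\ell\frac{\ell-1}{d+2\ell-4}\langle M_\ell,M_2\otimes M_{\ell-2}\rangle .
\end{equation}
By \eqref{G}, the first term is at most $\eta vs_\ell^2$.

For $\ell=3$, the second term equals $\frac2d\E[V_1\cdot V_3]$. Together with \eqref{cross1} for $\ell=3$, it contributes at most $\frac34c\,s_1ss_3$.

For $\ell\ge4$, the second term is at most $\epsilon_\ell\,ss_{\ell-2}s_\ell$, where
\[
\epsilon_\ell^2=\frac{\zeta^2c^3(\ell-1)}{(\ell-2)(d+2\ell-4)^2}\le\frac{243}{128}\,\frac{(d+2)^3}{d^3(d+4)^2}\le\frac2{d^2}.
\]
The last step uses $(d+2)^3\le d(d+4)^2$. Since $s^2\le v$, we have $2\epsilon_\ell ss_{\ell-2}s_\ell\le\frac2ds_\ell^2+\frac1dvs_{\ell-2}^2$.

We now sum over $\ell$. Applying Cauchy--Schwarz to the terms containing $s_1$, with $\zeta/(\ell-1)\le\frac38$ for $\ell\ge4$, we obtain
\begin{equation}\label{cross}
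2\E[(V_1+V_2)\cdot Z]\le2s_1t\sqrt Y+2\eta vt^2+\frac vd(s^2+t^2)+\frac2d\sum_{\ell\ge4}s_\ell^2,
\end{equation}
where $Y:=\frac9{16}c^2s^2+\frac38t^2$.

\medskip\noindent\emph{Step 5: a scalar inequality.} We have
\[
\sum_{\ell\ge1}w_\ell s_\ell^2\ge s_1^2+cs^2+\Big(1+\frac4d\Big)t^2+\frac2d\sum_{\ell\ge4}s_\ell^2 .
\]
Also $3\eta+\frac1d\le3$, because $\eta\le\frac{d+1}{d+2}$. Adding \eqref{low}, \eqref{high} and \eqref{cross} therefore gives
\[
\E|V|^2-\sum_{\ell\ge1}w_\ell s_\ell^2\le\Gamma-\rho^2,
\]
where
\begin{gather*}
\rho^2=v^2+\lambda t^2,\qquad\lambda=1+\frac3d-\frac2{d^2}\ge\omega\ge1,\\
\Gamma=2vs_1^2+2s_1t\sqrt Y+Bvs^2+3vt^2,\qquad B=\frac{d-2}{d-1}+\frac1d .
\end{gather*}
If $s=t=0$, then $\Gamma=\rho=0$. Since $p$ is nonconstant, $\Sigma>0$ and \eqref{goal} holds. Otherwise, it is enough to show that $\Gamma<2\rho\Sigma$, because $2\rho\Sigma\le\rho^2+\Sigma^2$.

From $(\rho-v)(\rho+v)=\lambda t^2$ and the arithmetic--geometric mean inequality,
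\[
2s_1t\sqrt Y\le2(\rho-v)s_1^2+\frac{\rho+v}{2\lambda}Y .
\]
Let $y=s/\sqrt{s^2+t^2}$ and $A=9c^2/(16\lambda)$. As $\lambda\ge\omega$, we have $v\le y\rho$. Therefore $\Gamma\le2\rho s_1^2+\rho(s^2+t^2)F$, with
\[
F=y^2\Big(\frac{1-y}2A+y(A+B)\Big)+(1-y^2)\Big(\frac{3(1+y)}{16}+3y\Big).
\]
The bound $A\le\frac9{16}+\frac1d$ is equivalent to $7d^2-6d-32\ge0$, which holds for $d\ge3$. Hence $A\le1$, and
\[
A+B\le\frac{25}{16}+\frac{d-2}{d(d-1)}\le\frac{25}{16}+\frac16<\frac74 .
\]
It follows that $16F\le3+51y+5y^2-31y^3$, and so
\[
32-16F\ge29-51y-5y^2+31y^3=\Big(y-\frac45\Big)^2\Big(31y+\frac{223}5\Big)+\frac{13}{25}y+\frac{57}{125}>0 .
\]
Thus $F<2$ and $\Gamma<2\rho\Sigma$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm:sphere}}

Suppose that $q\ne q_u$ is a critical point. Let $Q$ be its harmonic extension, so that $P_rq(x)=Q(rx)$, and let $\varphi(r)=\D(P_rq)$. We have $\Delta(Q\log Q)=|\nabla Q|^2/Q$. Averaging over the sphere of radius $r\in(0,1)$ and applying Proposition \ref{prop:Fisher}, we find
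\[
(r^{d-1}\varphi')'=r^{d-3}\big(J(P_rq)-T(P_rq)\big)>0 .
\]
So $r^{d-1}\varphi'$ increases strictly from its value $0$ at $r=0$. Hence $\varphi'\ge\delta$ on $[\frac12,1)$ for some $\delta>0$.

Next, $\ell\mu_\ell\|\Pi_\ell q\|^2\le dc_\ell$ and $\sum\ell c_\ell<\infty$. Thus $\D(q)$ is finite, $\varphi(r)\to\D(q)$ as $r\uparrow1$, and the right side of \eqref{key} is $O((1-r)^2)$. But the left side is at least $\delta(1-r)$, which is a contradiction. \qed

\section{Applications to mean-field models}

\subsection{Proof of Theorem \ref{thm:models}}

For $K>K_c$ there is a nonuniform minimizer. For $K\le K_c$ and $d=2$, we apply Theorem \ref{thm:circle}, using the verification of \eqref{decay} in \cite[Section 3]{MRa}. Strict inequality holds for some mode because the potentials are Lipschitz.

It remains to treat the transformer for $d\ge3$. By the Funk--Hecke formula (see \cite{MRb}),
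\[
2K_\#\wh W(\ell)=\frac{I_{\ell+d/2-1}(\beta)}{I_{d/2}(\beta)}=\prod_{j=1}^{\ell-1}R_j,\qquad R_j:=\frac{I_{j+d/2}(\beta)}{I_{j+d/2-1}(\beta)} .
\]
The ratio $R_j$ is increasing in $\beta$ and decreasing in $j$ \cite{Am}, and the Bessel recurrence reads $1/R_j=(d+2j)/\beta+R_{j+1}$. If $\beta\le\beta_*^{(d)}$, then $R_2\le R_1\le1/d$. Hence $d\le(d+2)/\beta+1/d$, which gives
\[
\beta\le\frac{d(d+2)}{d^2-1}\le\frac{9(d+2)}{8d}.
\]
For $j\ge2$ we conclude that $R_j\le\beta/(d+2j)\le\mu_{j+1}/\mu_j$. Therefore $2K\wh W(\ell)\le\mu_\ell$ for all $\ell\ge1$ and $K\le K_\#=K_c$, and Theorem \ref{thm:sphere} applies. \qed

\subsection{Proof of Proposition \ref{prop:example}}

For $0\le\tau\le\frac12$ let
\[
W_\tau(\theta)=\cos2\pi\theta+\tau\sum_{k=3}^N\cos2\pi k\theta,
\]
so that $K_\#=1$. Denote the free energy at $K=1$ by $\mathcal G_\tau$; note that $\mathcal G_\tau(q_u)=0$. By \eqref{Poissontest},
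\[
\mathcal G_{1/2}(q_{c,0})\le-\log(1-c^2)-\frac12\sum_{k=3}^Nc^{2k}.
\]
Fix $c$ close to $1$, and then $N$ large, so that this is negative. Put $\delta(q)=\max_{1\le k\le N}|\wh q(k)|$.

We claim that there is $\delta_0>0$, independent of $\tau$, such that no nonuniform critical point of $\mathcal G_\tau$ has $\delta(q)\le\delta_0$. Let $q$ be a critical point with $\delta=\delta(q)$ small. Expanding the exponential in \eqref{KM} gives $\wh q(k)=O(\delta^2)$ for $2\le k\le N$. Hence $z=\wh q(1)$ satisfies $|z|=\delta$. Because $W_\tau$ has no second mode, the same expansion gives $z=z-\frac12|z|^2z+O(|z|^4)$. So $z=0$ and $q=q_u$, as claimed.

Let $\alpha(\tau)$ and $\alpha_0(\tau)$ be the minima of $\mathcal G_\tau$ on $\{\delta\ge\delta_0\}$ and $\{\delta=\delta_0\}$. They are attained, by weak compactness and lower semicontinuity, and are continuous in $\tau$. We have $\alpha(0)>0$ by \cite[Theorem 1.1]{MRa}. We have $\alpha(\frac12)<0$ by the claim, since minimizers are critical points.

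Let $\tau_*$ be the first zero of $\alpha$. By the claim, $\min\mathcal G_{\tau_*}=0$ and no minimizer lies on $\{\delta=\delta_0\}$. Thus $\alpha_0(\tau_*)>0$, and for $\tau$ slightly below $\tau_*$,
\[
0<\alpha(\tau)<\alpha_0(\tau).
\]
The first inequality and the claim show that $q_u$ is the only minimizer at $K_\#=1$. So the transition is continuous and $K_c=1$ \cite[Proposition 2.12]{CP}. The second inequality shows that the minimum over $\{\delta\ge\delta_0\}$ is attained in the open set $\{\delta>\delta_0\}$, necessarily at a nonuniform local minimizer. This strict inequality persists for $K$ near $1$. \qed

\subsection{Proof of Theorem \ref{thm:flow}}

The drift in \eqref{MV} is uniformly bounded, so parabolic H\"older estimates make $\{q_t\}_{t\ge1}$ precompact in $C(\T)$. The free energy is a strict Lyapunov function. By LaSalle's principle, every limit point is stationary and thus solves \eqref{KM}. Theorem \ref{thm:circle} now gives $q_t\to q_u$ uniformly.

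The drift is $\frac1{n+1}$-periodic and tends to zero uniformly. The part of $q_t$ with frequencies outside $(n+1)\mathbb Z$ solves the linear Fokker--Planck equation with this drift, so it decays exponentially by the $L^2$ energy estimate.

Set $x_k=\wh{q_t}((n+1)k)$ for $k\ge1$, and use the time variable $\tau=2\pi^2(n+1)^2t$. Then $\dot x=-Lx+K\mathcal B(x,x)$, where
\[
(Lx)_k=k(k-Kb_k)x_k,\qquad\mathcal B(x,y)_k=k\sum_{j=1}^{k-1}b_jx_jy_{k-j}+k\sum_{j\ge1}\big(b_{k+j}x_{k+j}\bar y_j-b_j\bar x_jy_{k+j}\big).
\]
Let $|\cdot|$ be the $\ell^2$ norm and $|h|_1^2=\sum k^2|h_k|^2$. Since $b\in\ell^2$, Young's inequality gives
\[
|\langle\mathcal B(x,y),h\rangle|\le C|x||y||h|_1 .
\]
If $K<1$, then $L\ge(1-K)k^2$, and exponential decay follows because $|x|\to0$.

Let $K=1$ and $z=x_1$. Decompose $x=\psi+h$, where
\[
\psi_k=z^k\quad(k<m),\qquad\psi_m=\frac{m-1}{m-b_m}z^m,\qquad\psi_k=0\quad(k>m).
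\]
Thus $h_1=0$. The equation for the first mode is $\dot z=\sum_{j\ge m-1}(b_{j+1}-b_j)x_{j+1}\bar x_j$, so
\begin{equation}\label{zdot}
\dot z=-\gamma|z|^{2m-2}z+O\big(|z|^{m-1}|h|+|h|^2\big),\qquad\gamma:=\frac{(m-1)(1-b_m)}{m-b_m}>0 .
\end{equation}
On the modes $k\ge2$ we have three facts:
\begin{itemize}
\item $L\ge k^2/2$;
\item $\mathcal B(\psi,\psi)-L\psi$ vanishes for $k>2m$ and is $O(|z|^{m+1})$, by the choice of $\psi$;
\item $\dot\psi=O(|z||\dot z|)$.
\end{itemize}
Hence, once $|x|$ is small, the energy estimate gives, for some $C_0>0$,
\begin{equation}\label{hdot}
\frac d{d\tau}|h|^2\le-\frac12|h|_1^2+C_0|z|^{2m+2}\le-2|h|^2+C_0|z|^{2m+2}.
\end{equation}
By \eqref{zdot}, $\frac d{d\tau}|z|^{2m+2}=o(1)\,(|z|^{2m+2}+|h|^2)$ as $|x|\to0$. So the quantity $\Psi:=|h|^2-2C_0|z|^{2m+2}$ satisfies $\dot\Psi\le-\Psi$ while $|x|$ is small.

If $\Psi>0$ for all large $\tau$, then \eqref{hdot} shows that $h$ decays exponentially, and therefore so does $z$. Otherwise $\Psi\le0$ from some time on. Then $|h|=O(|z|^{m+1})$ and
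\[
\dot z=-\gamma|z|^{2m-2}z+O(|z|^{2m}).
\]
In this case either $x$ is eventually zero, or $z$ never vanishes and $\frac d{d\tau}|z|^{2-2m}\to(2m-2)\gamma$. In the latter event $\|q_t-q_u\|\sim\sqrt2|z|$, which is \eqref{rate}.

Finally, $\frac1{2(n+1)}$-periodic data have $z\equiv0$ and decay exponentially by \eqref{hdot}. For data with $h=0$ and small $z\ne0$, the inequality $\Psi\le0$ persists and $|z|$ decreases without vanishing, so \eqref{rate} holds. \qed

\end{document}
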